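\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}

\title[Representing Periodic Sets with Triangular Numbers]{Representing Periodic Sets with Sums of Triangular Numbers: the Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kane showed that every set $S$ of positive integers has a smallest finite subset $S_0$ such that a sum of triangular numbers $\sum b_iT_{x_i}$ representing $S_0$ represents $S$. He gave an algorithm for $S_0$ under two Generalized Riemann Hypotheses. Without these hypotheses, but using the recent zero-free half-plane for Dirichlet $L$-functions, we prove that $\max S_0\le(\log 3q)^{Cq}$ for every $S$ of period $q$, with $C$ effective. This is best possible apart from the value of $C$. We also show that $S_0$ has only quasi-polynomially many elements, and we give a quantitative finiteness theorem for arbitrary $S$.
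\end{abstract}
\maketitle

\section{Introduction}

Gauss proved in 1796 that three triangular numbers $T_x=x(x+1)/2$, $x\ge0$, suffice to write any positive integer. In 1862 Liouville found the seven sums $aT_x+bT_y+cT_z$ with the same property. For quadratic forms with integer matrix, Conway and Schneeberger discovered that universality can be tested on the integers up to $15$, and Bhargava \cite{Bh} gave a simple proof by escalation. For the sums
$$
f=[b_1,\dots,b_k]:=\sum_{i=1}^k b_iT_{x_i}\qquad(b_i\in\N),
$$
Bosma and Kane \cite{BK} showed that it is enough to test $1,2,4,5$ and $8$.

Now fix a nonempty set $S\subseteq\N$. The \emph{truant} of $f$ is the least element of $S$ which $f$ does not represent, if there is one. Let $S_0$ be the set of all truants. Then $f$ represents $S$ if and only if it represents $S_0$. Every subset of $S$ with this property contains $S_0$: if $f$ has truant $s$, then appending the coefficients $s+1,s+1,s+1,s+2,\dots,2s+1$ gives a sum which represents all of $S$ except $s$.

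\begin{theorem*}[Kane \cite{Ka}]
The set $S_0$ is finite. Under GRH for Dirichlet $L$-functions and for $L$-functions of weight $2$ newforms, there is an algorithm for $S_0$ when $S$ has nonzero density, and for the odd integers it gives
$$
S_0=\{1,5,7,9,11,13,17,19,25,29,35,49,89\}.
$$
\end{theorem*}

Ju \cite{Ju} has since determined $S_0$ unconditionally for the even integers. Kane and Yang \cite{KY} proved finiteness theorems for sums of polygonal numbers with $S=\N$. The analogue of $S_0$ for quadratic forms and arithmetic progressions was explored numerically by Bordignon and Cherubini \cite{BC}. None of these works bounds $S_0$ as $S$ varies.

We say that $S$ has \emph{period $q$ from $X$ on} if $n\in S\Leftrightarrow n+q\in S$ for all $n\ge X$, where $q,X\in\N$. Our main result determines how far one has to test for such a set.

\begin{theorem}\label{main}
There are effectively computable absolute constants $C,c>0$ with the following properties.
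\begin{enumerate}
\item If $S$ has period $q$ from $X$ on, then
$$
\max S_0\le X^C(\log 3q)^{Cq}.
$$
In particular, an explicit algorithm determines $S_0$ from $q$, $X$ and $S\cap[1,X+q]$.
\item For infinitely many primes $q$ there is a residue class $S$ modulo $q$ with
$$
\max S_0\ge(\log q)^{cq}.
$$
\end{enumerate}
\end{theorem}

Here is the reason for the shape of the bound. If the quadratic form attached to $f$ is anisotropic at $p$, then it misses integers $tp^{2r}$ for all $r$. The first of them in a given class modulo $q$ may have $r$ of size $q$. Since $p$ can also be of size $q$, this suggests $q^{O(q)}$. But such a form misses $tp^{2r}$ for \emph{every} $t\le p$. Once $p$ exceeds a power of $\log q$, these sequences together reach each class sooner. To prove this we use the following result from a recent preprint. Any fixed zero-free half-plane would do.

\begin{theorem*}[OpenAI \cite{OA}]
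No Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$.
\end{theorem*}

Our other theorems do not depend on this result. Their constants are effective by the exclusion of Siegel zeros, for which we refer to \cite{Gr}. The first is a second sharp bound, which is better when the exponent $\lambda(q)$ of $(\Z/q\Z)^\times$ is small.

\begin{theorem}\label{lam}
There are absolute constants $C,c>0$ such that $\max S_0\le X^C(2q)^{C\lambda(q)}$ whenever $S$ has period $q$ from $X$ on, while for infinitely many $q$ some residue class $S$ modulo $q$ has $\max S_0\ge q^{c\lambda(q)}$.
\end{theorem}

Although its elements can be very large, $S_0$ is a small set.

\begin{theorem}\label{size}
Let $S$ have period $q$ from $X$ on, and put $H_0=2qX$. Every $s\in S_0$ satisfies $8s+\sigma=tu^2$ for some nonnegative integers $\sigma,t,u$ such that $\sigma$, $t$ and the product of the primes dividing $u$ are at most $H_0^{O(1)}$. Moreover $|S_0|\le H_0^{O(\log H_0)}$.
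\end{theorem}

For an arbitrary set, the sums with at most four terms control everything.

\begin{theorem}\label{general}
Let $S\subseteq\N$ be nonempty, and let $B$ be the largest truant of a sum with at most four terms. Every element of $S_0$ is the least element of $S$ in a residue class modulo some $m\le(2B)^{O(1)}$. In particular $|S_0|\le(2B)^{O(1)}$.
\end{theorem}

\begin{remark}
Theorem \ref{main} reduces Kane's list for the odd integers to a finite computation. We have not evaluated $C$, and the computation would be far too long to carry out. We do not prove that list unconditionally.
\end{remark}

We end with an example in which the exponential growth can be seen by hand. It also shows that an algorithm for $S_0$ needs more information about $S$ than a membership test and positive density, with or without GRH.

\begin{proposition}\label{example}
The sum $[1,2,5,10]$ represents all positive integers except $(5^j-9)/4$, $j\ge2$. Consequently:
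\begin{enumerate}
\item if $S=\{n\in\N:n\equiv-1\pmod{2^k}\}$, then $(5^{2^k+1}-9)/4\in S_0$;
\item no algorithm determines $S_0$ from a program deciding membership in $S$, even for sets of density one.
\end{enumerate}
\end{proposition}

For $k=0,1,2,3$ the numbers in (1) are $4$, $29$, $779$ and $488279$. The first two occur in the lists above.

\section{Locating $S_0$}

Implied constants are absolute and effective unless a dependence is shown. We write $v_p$ for the $p$-adic valuation, $\tau$ for the divisor function, and $\rad(n)$ for the product of the primes dividing $n$. The \emph{squarefree part} of $n$ is the squarefree $t$ with $n=tm^2$.

To $f=[b_1,\dots,b_k]$ we attach
$$
Q(x)=\sum b_ix_i^2,\qquad \sigma=\sum b_i,\qquad D=\prod b_i.
$$
We call $N\in\N$ \emph{attained} if $N=Q(x)$ with all $x_i$ odd, and \emph{missed} otherwise. Thus $f$ represents $n$ if and only if $8n+\sigma$ is attained. If $N$ is attained, so is $Nd^2$ for every odd $d$.

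We call $N$ \emph{eligible} if $N=Q(x)$ is soluble over every $\Z_p$, with all $x_i$ odd when $p=2$. The odd squares in $\Z_2$ fill out $1+8\Z_2$, so the condition at $2$ is $N\in\sigma+8\gcd(b_1,\dots,b_k)\Z_2$. It depends only on $N$ modulo $8D\Z_2$. If $k\ge3$ and $p\nmid2D$, then $Q$ is isotropic at $p$ and represents all of $\Z_p$.

\begin{lemma}\label{local}
Let $F$ be a form in $k$ variables with integral Gram matrix of determinant $\Delta\ne0$, and let $p$ be a prime. There is $h\ge0$ with $p^{2h}\mid2^k\Delta$ such that every nonzero $n\in p^{2h}\Z_p$ represented by $F$ over $\Q_p$ is represented over $\Z_p$. If $F$ is isotropic at $p$, the vector can be chosen outside $p^{h+1}\Z_p^k$.
\end{lemma}

\begin{proof}
Let $M\supseteq\Z_p^k$ be maximal among the lattices on which $F$ takes values in $\Z_p$, and let $p^h$ be the index. Then $p^{2h}\mid 2^k\Delta$. All maximal lattices are isometric, and in the isotropic case they split off the plane $xy$ \cite[\S\S82, 91]{OM}. So $n/p^{2h}=F(x)$ for some $x\in M$, with $x\notin pM$ in the isotropic case. Take $p^hx$.
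\end{proof}

Our only input from modular forms is a theorem of Duke \cite[Theorem 1]{Du}. There is an absolute constant $c_0$ such that a positive definite integral ternary form of determinant $\Delta$ represents every squarefree $n>c_0\Delta^{337}$ which it represents over all $\Z_p$. In \cite{Du} the constant is ineffective because Siegel's lower bound for $L(1,\chi_d)$ is used. The effective bound $L(1,\chi_d)\gg1/\log|d|$ is now available \cite[Corollary 3]{Gr}, so $c_0$ is effective. Kane \cite{Ka} had already identified Siegel's bound as the obstacle to effectivity.

\begin{lemma}\label{duke}
Let $(\Lambda,F)$ be a positive definite ternary lattice with integral Gram matrix of determinant $\Delta$. If $n\in\N$ is represented by every $\Lambda_p$ but not by $\Lambda$, then the squarefree part of $n$ is at most $(2\Delta)^{O(1)}$.
\end{lemma}

\begin{proof}
Write $n=tm^2$ with $t$ squarefree, and put $v=\gcd(m,8\Delta)$. By Lemma \ref{local}, $tv^2$ is represented by every $\Lambda_p$. Choose $\xi\in\Lambda$ congruent modulo $v^2\Lambda_p$ to such a representation for each $p\mid v$. On $\Z\xi+v^2\Lambda$ the form $v^{-2}F$ has integral Gram matrix of determinant at most $\Delta v^6$, and it represents $t$ locally. It does not represent $t$ globally, since $\Lambda$ would then represent $n$. Apply Duke's theorem.
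\end{proof}

The next lemma is a version of the Kloosterman--Tartakowsky theorem. Without the congruence condition, good exponents may be found in \cite{BD,Ro,Wa}. We deduce what we need from Lemma \ref{duke}.

\begin{lemma}\label{quat}
Let $F=\sum_{i=1}^4d_ix_i^2$ with $d_i\in\N$ and $\Delta=d_1d_2d_3d_4$, and let $R$ be a power of a prime $\ell$. Suppose that $n\in\N$ is represented over every $\Z_p$, and that $n=F(\xi)$ with $\xi\in\Z_\ell^4\setminus R\Z_\ell^4$. If $F(x)=n$ has no integer solution $x\equiv\xi\pmod R$, then $n=tu^2$, where $t\le(\Delta R)^{O(1)}$ and $u$ is composed of primes $p\ne\ell$ at which $F$ is anisotropic.
\end{lemma}

\begin{proof}
Let $u$ be the largest integer composed of such primes for which $n/u^2$ is represented over every $\Z_p$. Replacing $(n,\xi)$ by $(n/u^2,\xi/u)$, we may assume $u=1$. Put $K=16\Delta R$. We must show that $n\le K^{O(1)}$.

Fix $p\mid K$ and put $e=v_p(K)$. There is a solution $x\in\Z_p^4$ with $v_p(x_i)\le e$ for some $i$. For $p=\ell$ take $x=\xi$. For $p\neq\ell$, let $h$ be as in Lemma \ref{local}. If $v_p(n)\le2h+1$, any solution will do. Otherwise $n/p^2$ is represented over $\Z_p$, because a quaternary form is universal over $\Q_p$. Then $F$ is isotropic at $p$ by the maximality of $u$, and Lemma \ref{local} gives $x$.

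Write $F=F_3(x_1,x_2,x_3)+d_4x_4^2$, and choose $j\ne i$ with $4\in\{i,j\}$. For $\epsilon\in\{-1,0,1\}$ replace $x_j$ by $x_j+\epsilon p^{5e}$. Since $v_p(d_ix_i^2)\le3e$, we can restore the equation $F=n$ by multiplying $x_i$ by an element of $1+p^e\Z_p$. This does not change $x$ modulo $p^e$. The three resulting values of $F_3$ have second difference $\pm2d_jp^{10e}$. So one of the three solutions, say $(w_p,y_p)\in\Z_p^3\times\Z_p$, has
$$
v_p(F_3(w_p))\le11v_p(K).
$$

Put $M=K^{12}$ and $\Lambda=\Z^3\cap(\Z_\ell w_\ell+M\Z_\ell^3)$. Let $y$ run over the class modulo $M$ given by $y\equiv y_p\pmod{M\Z_p}$ for $p\mid K$. For each such $p$, the number $n-d_4y^2$ is $F_3(w_p)$ times the square of a unit. Hence it is represented by every $\Lambda_p$.

It is not represented by $\Lambda$. Indeed, a representation $w\equiv\gamma w_\ell\pmod{M\Z_\ell^3}$ would give $\gamma^2\equiv1\pmod{K\Z_\ell}$. Then $\gamma\equiv\pm1\pmod R$, and $(\pm w,y)$ would be a solution congruent to $\xi$.

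By Lemma \ref{duke}, each such $y$ with $d_4y^2<n$ gives an equation $n=d_4y^2+tm^2$ with $t\le T=K^{O(1)}$. For any $d,t,n\in\N$ we have
\begin{equation}\label{binary}
\#\{(y,m)\in\Z^2:dy^2+tm^2=n\}\le6\tau(dn),
\end{equation}
by counting integers of norm $dn$ in $\Q(\sqrt{-dt})$. Therefore $M^{-1}\sqrt{n/d_4}-1\le6T\tau(d_4n)\ll T(d_4n)^{1/4}$, and $n\le K^{O(1)}$.
\end{proof}

Taking $R=2$ gives the following.

\begin{corollary}\label{four}
If $k=4$, then every eligible missed integer is $tu^2$ with $t\le(2D)^{O(1)}$ and $u$ composed of odd anisotropic primes.
\end{corollary}

\begin{lemma}\label{five}
If $k=5$, there is an integer $K\le(2D)^{O(1)}$ with the following property. If $f$ represents $n\ge0$, then it represents every $n'\ge K$ with $n'\equiv n\pmod{D^2}$.
\end{lemma}

\begin{proof}
Let $Q_4$ consist of the first four terms of $Q$. Eligibility for $Q_4$ depends only on the class modulo $8D^2$. Indeed, at an odd $p\mid D$, two numbers in one class either both lie in $D\Z_p$, where Lemma \ref{local} applies, or have the square of a unit as their ratio.

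Write $8n+\sigma=Q(x)$ with odd $x_i$, and put $N_y=8n'+\sigma-b_5y^2$ for $y\equiv x_5\pmod{8D^2}$. If $N_y>0$, it is eligible for $Q_4$. Along this progression $N_y$ has second difference $-128b_5D^4$. So for each odd $p\mid D$, one of any three consecutive terms has $v_p(N_y)\le5v_p(D)$. By the Chinese remainder theorem some $0<y\le(2D)^{O(1)}$ satisfies this for all such $p$. If $N_y$ is missed by $Q_4$, then $N_y\le(2D)^{O(1)}$ by Corollary \ref{four}. Hence $N_y$ is attained once $n'\ge K$, for a suitable $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We escalate as in \cite{Bh,Ka}. Let $s$ be the truant of $f=[b_1,\dots,b_k]$, where $b_1\le\dots\le b_k$ and $k\ge0$ is as small as possible. Let $s_j$ be the truant of $f_j=[b_1,\dots,b_j]$, with $s_0=\min S$. For $j<k$ we have $s_j<s$, so $f$ represents $s_j$ while $f_j$ does not. Thus
\begin{equation}\label{escalate}
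b_{j+1}\le s_j\qquad(0\le j<k).
\end{equation}
In particular $B$ is finite. If $k\le4$, then $s\le B$ and we take $m=B$.

Let $k\ge5$. Put $D=b_1\cdots b_5\le s_4^5$, and let $K$ be given by Lemma \ref{five} for $f_5$. Let $s'$ be the least element of $S$ congruent to $s$ modulo $D^2$. We claim that
\begin{equation}\label{near}
s<s'+K.
\end{equation}
Otherwise $f$ represents $s'$, say $s'=n+n''$ with $n$ coming from $f_5$ and $n''$ from the other terms. Then $f_5$ represents $n+s-s'$, so $f$ represents $s$, a contradiction. By \eqref{near}, $s$ is the least element of $S$ in its class modulo $KD^2\le(2B)^{O(1)}$.
\end{proof}

\section{Determining $S_0$}

We first need to change the square factors of a missed integer while staying in a residue class. Large square factors of values of ternary forms are usually treated with spinor genera, as in \cite{Ea}. To keep the parity conditions and polynomial bounds, we use conjugation by quaternions instead.

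Let $k=3$ until Proposition \ref{dichotomy}. Put $\langle v,w\rangle=\sum b_iv_iw_i$ and $G=\operatorname{diag}(D/b_1,D/b_2,D/b_3)$. For $y\in\Z$ and $v,w\in\Z^3$ define
\begin{align*}
F(y,w)&=y^2+DQ(w),\\
\rho_v(y,w)&=(y^2-DQ(w))v+2yG(w\times v)+2D\langle v,w\rangle w.
\end{align*}
The vector $G(w\times v)$ is orthogonal to $v$ and $w$, and $Q$ takes the value $D(Q(v)Q(w)-\langle v,w\rangle^2)$ on it. Expanding gives the classical identity
\begin{equation}\label{rotation}
Q(\rho_v(y,w))=F(y,w)^2Q(v).
\end{equation}
The diagonal form $F$ has determinant $D^4$, and it is isotropic wherever $Q$ is.

\begin{lemma}\label{two}
There is $i_0\ge1$ with $2^{i_0}\le(2D)^{O(1)}$ such that, if $N$ is attained and $v_2(N)\ge v_2(64D^4)$, then $16^iN$ is attained for all $i\ge i_0$.
\end{lemma}

\begin{proof}
Let $N=Q(x)$ with odd $x_i$. Put $\alpha=v_2(2D)$ and $R=2^{2\alpha+1}$, so that $R^2\mid N$. Let $y_0=-Dx_3$ and $w_0=(b_2x_2,-b_1x_1,0)$. Direct calculation gives
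$$
\langle x,w_0\rangle=0,\qquad F(y_0,w_0)=b_1b_2DN,\qquad G(w_0\times x)\equiv y_0x\pmod N.
$$
Hence $\rho_x(y_0,w_0)\equiv4y_0^2x\equiv4^\alpha x\pmod R$.

Let $n=4^{i+\alpha}$ be divisible by $R^2$. By Hensel's lemma there is $y_1\in\Z_2$ with $y_1\equiv y_0\not\equiv0\pmod R$ and $F(y_1,w_0)=n$. Being a square, $n$ is represented over every $\Z_p$, and it has no odd prime factor. So for $i\ge i_0$, Lemma \ref{quat} gives an integer solution of $F(y,w)=n$ with $(y,w)\equiv(y_0,w_0)\pmod R$. The vector $4^{-\alpha}\rho_x(y,w)$ has odd integer coordinates, and it represents $16^iN$ by \eqref{rotation}.
\end{proof}

\begin{corollary}\label{three}
The squarefree part of an eligible missed integer $N$ is at most $(2D)^{O(1)}$.
\end{corollary}

\begin{proof}
As long as $v_2(N)\ge4i_0+v_2(64D^4)$, the integer $N/16^{i_0}$ is again eligible and missed. So we may assume $2^{v_2(N)}\le(2D)^{O(1)}$. Let $\xi\in\Z_2^3$ be a solution with odd coordinates, and put $\Lambda=\Z^3\cap(\Z_2\xi+2N\Z_2^3)$. If $x\in\Lambda$ has $Q(x)=N$, then $x\equiv\gamma\xi\pmod{2N\Z_2^3}$ with $\gamma$ odd, so $x$ has odd coordinates. Thus $\Lambda$ represents $N$ locally but not globally, and Lemma \ref{duke} applies.
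\end{proof}

\begin{lemma}\label{swap}
Let $\ell\nmid2D$ be prime. Let $m\in\N$ be composed of odd isotropic primes, and suppose that $m\ell$ is a square in $\Z_p$ for all $p\mid2D$. If $N\in\N$ is such that $N\ell^2$ is attained and $Nm^2$ is missed, then $m\le(D\ell)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $Q(v)=N\ell^2$ with $v$ having odd coordinates. Then $v\not\equiv0\pmod\ell$, since otherwise $mv/\ell$ would attain $Nm^2$. By Hensel's lemma there is $w_0\in\Z_\ell^3$ with $w_0\equiv v\pmod\ell$ and $DQ(w_0)=m\ell$. The integer $m\ell$ is represented by $F$ over every $\Z_p$ and has no anisotropic prime factor. By Lemma \ref{quat}, either $m\le(D\ell)^{O(1)}$, or $F(y,w)=m\ell$ has an integer solution with $(y,w)\equiv(0,v)\pmod\ell$.

In the second case write $w=v+\ell z$. Then $Q(w)\equiv2\ell\langle v,z\rangle\equiv2\langle v,w\rangle\pmod{\ell^2}$, and so
$$
\rho_v(y,w)\equiv DQ(w)(w-v)\equiv0\pmod{\ell^2}.
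$$
Also $\rho_v(y,w)\equiv m\ell v\equiv v\pmod2$. So $\ell^{-2}\rho_v(y,w)$ attains $Nm^2$, a contradiction.
\end{proof}

Now let $1\le k\le4$ and $q,X\in\N$. Put $H=2qXD$ and $Z=8X+\sigma$. Fix a residue class modulo $8q$, let $\E$ be the set of missed integers $N\ge Z$ in it, and assume $\E\ne\emptyset$. Put
$$
g=\gcd(N,8q),\qquad q'=8q/g.
$$
These numbers depend only on the class, and $N/g$ is coprime to $q'$. We use Linnik's theorem \cite[Chapter 18]{IK} in the following form: for $Y\ge1$, each reduced class modulo $m$ contains a prime in $[Y,(2mY)^{O(1)}]$.

\begin{proposition}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item $\min\E\le H^{O(1)}$.
\item $k\ge3$, and every $N\in\E$ is $gtu^2$ with $t\le H^{O(1)}$ and $u$ composed of $2$ and anisotropic primes. If $k=4$, then $u$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k\le2$, take a prime $\ell\equiv-1\pmod{8qD}$ with $\ell\le H^{O(1)}$. Then $-D$ is a nonresidue modulo $\ell$, so every $N\equiv\ell\pmod{\ell^2}$ is missed. This gives (1).

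Let $k\ge3$, and suppose that some $N\in\E$ fails the local condition at $p$. If $p=2$, so does its whole class modulo $8qD$. If $p$ is odd, then $p\mid D$. Divide $N$ by $p^2$ as long as the valuation stays at least $v_p(q)$. The result $N_1$ still fails at $p$, and it satisfies $N_1\equiv N\pmod{q\Z_p}$ and $v_p(N_1)\le v_p(q)+1$. So all integers congruent to $N_1$ modulo $p^2q\Z_p$ fail at $p$. In both cases (1) follows.

Assume now that all of $\E$ is eligible, and let $N\in\E$. If $k=4$, Corollary \ref{four} gives $N=t_0u_0^2$, and $u=u_0/\gcd(u_0,g)$ has the properties in (2).

If $k=3$, write $N=gtm^2u^2$, where $t$ is squarefree, $m$ is composed of odd isotropic primes, and $u$ is as in (2). By Corollary \ref{three}, $t\le H^{O(1)}$. It suffices to prove that $m\le H^{O(1)}$ or that (1) holds.

Write $u=u_1u_2^2$ as follows. The odd part of $u_1$ is squarefree. The exponent $v_2(u_2)$ is $\lfloor(v_2(u)-v_2(8D^2))/2\rfloor$ if this is at least $i_0$, and is $0$ otherwise. Then $u_1\le H^{O(1)}$, and $N/u_2^4$ is missed by Lemma \ref{two}. Write also $m=m_0m_1^2m_2$, where $m_0\mid D$, all prime factors of $m_1$ divide $D$, and $\gcd(m_2,2D)=1$. Put
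$$
N_0=gt(u_1m_0)^2\le H^{O(1)},\qquad m'=m_1^2m_2.
$$
Then $N=N_0(m'u_2^2)^2$, and $N_0m'^2$ is missed.

Choose $\gamma$ coprime to $2Dq'$ with $\gamma\equiv m_1u_2\pmod{q'}$, and a prime
$$
\ell\equiv\gamma^2m_2\pmod{8Dq'},\qquad Z\le\ell\le H^{O(1)}.
$$
Then $m'\ell$ is a square in $\Z_p$ for all $p\mid2D$. Since $g\mid N_0$ and $\ell\equiv m'u_2^2\pmod{q'}$, we have $N_0\ell^2\equiv N\pmod{8q}$. If $N_0\ell^2$ is missed, it lies in $\E$ and (1) holds. Otherwise Lemma \ref{swap} gives $m\le Dm'\le H^{O(1)}$.
\end{proof}

By the explicit formula \cite[Chapters 17 and 19]{Da}, the zero-free half-plane gives
\begin{equation}\label{psi}
\psi(Y,\chi)=\delta_\chi Y+O\bigl(Y^{7/8}\log^2(mY)\bigr)\qquad(Y\ge2)
\end{equation}
for every character $\chi$ modulo $m$. Here $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. Put
$$
L=\log3q>1,\qquad J=\lceil8q/L\rceil.
$$

\begin{lemma}\label{cover}
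There is $Y\le L^{O(1)}$ with the following property. If $q'\le8q$ and $a$ is a unit of order $e>J$ modulo $q'$, then every unit $b$ modulo $q'$ is congruent to $na^r$ for some $1\le n\le Y$ and $0\le r<J$.
\end{lemma}

\begin{proof}
The number of pairs $(n,r)$, with $n$ weighted by the von Mangoldt function, is
$$
\frac1{\varphi(q')}\sum_{\chi\bmod q'}\overline\chi(b)\psi(Y,\chi)\sum_{0\le r<J}\chi(a)^r.
$$
The values $\chi(a)$ cover the $e$-th roots of unity evenly. So the mean absolute value of the inner sum is $O(J/e+\log e)=O(L)$. By \eqref{psi} the count is
$$
YJ/\varphi(q')+O\bigl(LY^{7/8}\log^2(q'Y)\bigr).
$$
As $J/\varphi(q')\ge1/L$, this is positive when $Y$ is a large constant times $L^{40}$.
\end{proof}

\begin{proposition}\label{least}
We have $\min\E\le(HW)^{O(1)}$, both for $W=(2q)^{\lambda(q)}$ and for $W=L^q$. Only the second bound uses \eqref{psi}.
\end{proposition}

\begin{proof}
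We may assume that $N=\min\E=gtu^2$ is as in Proposition \ref{dichotomy}(2). Note that $u$ is coprime to $q'$. Put $\mu=\lambda(8q)\le8\lambda(q)$, so that $2^\mu\le W^{O(1)}$ in both cases.

Suppose first that $u$ is even, so that $k=3$. Let $i$ be the least multiple of $\mu$ with $i\ge i_0$. If $v_2(u)\ge2i+v_2(8D^2)$, then $N/16^i$ lies in our class and is missed by Lemma \ref{two}. Minimality gives $N<16^iZ$, and we are done. Otherwise we absorb the power of $2$ into $t$. So assume from now on that $u>1$ is odd and $t\le(HW)^{O(1)}$. Minimality also gives
\begin{equation}\label{descent}
N<Zd^2\quad\text{whenever }d\mid u,\ d>1,\ d^2\equiv1\pmod{q'}.
\end{equation}

Let $P=\rad(u)$ and let $p\mid P$. Remove the largest even power of $p$ from each $b_i$, obtaining a form $Q'$ with coefficient sum $\sigma'$. Each prime factor of $P$ is anisotropic, so it divides a coefficient of $Q'$. Hence $\sigma'>\max(p,P^{1/4})$. Moreover $Q'=U_0\perp pU_1$, where $U_0$ and $U_1$ have unit coefficients and no nontrivial zero modulo $p$. Thus $p^2\mid Q'(x)$ implies $p\mid x$. So if $Q$ attains $np^{2r}$, then $Q'$ attains $n$, and $n\ge\sigma'$. We conclude that
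\begin{equation}\label{small}
np^{2r}\text{ is missed for all }r\ge0\text{ and }1\le n\le\max(p,P^{1/4}).
\end{equation}
Let $r_p$ be the least integer with $p^{2r_p}\ge Z$. If $P\ge(8q)^4$, choose $1\le n\le q'$ with $np^{2r_p}\equiv N/g\pmod{q'}$. Then $gnp^{2r_p}\in\E$ by \eqref{small}, so $N\le8qD^2Z$. We may therefore assume that $P<(8q)^4$.

If $p^\mu\mid u$ for some prime $p$, then $N<ZP^{2\mu}$ by \eqref{descent}. Otherwise $u\le P^\mu$. This proves the first bound.

For the second, take $Y$ from Lemma \ref{cover}. Write $u=u'u''$, where $u'$ is composed of primes at most $LY$ and $u''$ of larger primes. Suppose that $u'$ has at least $q'$ prime factors, counted with multiplicity. Then some nonempty product of at most $q'$ of them is $1$ modulo $q'$, and \eqref{descent} gives $N<Z(LY)^{16q}$. So we may assume $u'\le(LY)^{8q}=L^{O(q)}$. Since $P^J\le e^{O(q)}$, we are done if $u''\mid P^J$.

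There remains the case that $p^J\mid u$ for a prime $p>LY$. If $p^2$ has order at most $J$ modulo $q'$, then $N<Zp^{2J}$ by \eqref{descent}. Otherwise $q'>J$, so $g<L$. Lemma \ref{cover} gives $n\le Y$ and $r<J$ with
$$
np^{2(r+r_p)}\equiv N/g\pmod{q'}.
$$
As $gn<p$, the integer $gnp^{2(r+r_p)}$ lies in $\E$ by \eqref{small}. In either case $N\le Zp^{2J+3}\le Ze^{O(q)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{lam}]
Let $s\in S_0$. We may assume $s\ge X$, so that $S$ contains every $n\ge X$ with $n\equiv s\pmod q$. In particular $s_0<X+q$. Let $f$, $f_j$ and $s_j$ be as in \eqref{escalate}, and let $\sigma_j$ and $D_j$ belong to $f_j$.

For $1\le j\le\min(k,4)$, form the set $\E_j$ for $f_j$ and the class of $8s+\sigma_j$ modulo $8q$. Then
\begin{equation}\label{chain}
8s+\sigma_j\in\E_j,\qquad s_j\le\min\E_j,\qquad D_j\le s_{j-1}^j.
\end{equation}
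Since $2q\le W^{O(1)}$, at most four applications of Proposition \ref{least} give $s_j\le(XW)^{O(1)}$ for these $j$. If $k\ge5$, then \eqref{near} gives
\begin{equation}\label{last}
s<X+qD_5^2+(2D_5)^{O(1)},\qquad D_5\le s_4^5.
\end{equation}
In all cases $s\le(XW)^{O(1)}$.

Let $M$ be this bound. Coefficients greater than $M$ do not affect the integers up to $M$, and by Gauss's theorem no coefficient is needed more than three times. So $S_0$ is found by testing finitely many sums on $S\cap[1,M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
If $s\le H_0^{O(1)}$ we take $\sigma=0$ and $u=1$. So let $s\ge X$, and apply Proposition \ref{dichotomy} to $\E_1,\E_2,\dots$ in turn. While (1) holds, \eqref{chain} gives $s_j\le H_0^{O(1)}$. If it holds for all $j\le\min(k,4)$, then $s\le H_0^{O(1)}$, using \eqref{last} when $k\ge5$. Otherwise (2) holds for some $j$ with $D_j\le H_0^{O(1)}$. Then $8s+\sigma_j$ has the required form, with $\rad(u)\mid2D_j$.

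There are $H_0^{O(1)}$ choices for $\sigma$, $t$ and $\rad(u)$. The integer $u$ has $O(\log H_0)$ distinct prime factors, and each exponent is at most $H_0^{O(1)}$ by the upper bound in Theorem \ref{lam}. This bounds $|S_0|$.
\end{proof}

\section{Large elements of $S_0$}

For the lower bounds we need a large anisotropic prime $p$, and a residue class meeting only boundedly many of the missed sequences $tp^j$. By \eqref{small} there are many such sequences. The next lemma lets us single out a few of them by a divisibility condition.

\begin{lemma}\label{few}
There is an absolute constant $A_1$ with the following property. Fix $A_2>A_1$, let $p\equiv3\pmod4$ be a prime which is large in terms of $A_2$, and let $a$ be an integer with $p\nmid a$ and $p^{A_1}\le a\le p^{A_2}$. Then there is a sum $f=[1,1,p,pb]$ with $8\mid\sigma$ and $\sigma<17a$ such that:
\begin{enumerate}
\item $8ap^{2j}$ is missed for all $j\ge0$;
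\item if $8tp^j$ is missed and $p\nmid t$, then $t\le a^{O(1)}$;
\item if in addition $a\mid t$, then $t\le200a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $b\equiv1\pmod{8p}$ with $8a<pb\le16a$. There are at least $a/p^2-1$ candidates. Each has $8\mid\sigma$ and $8a<\sigma<17a$. Since $-1$ is a nonresidue modulo $p$, an integer $N$ is attained if and only if $p^2N$ is. This gives (1). Every positive multiple of $8$ is eligible, and $p$ is the only odd anisotropic prime. So (2) follows from Corollary \ref{four}.

For (3) we must attain $8awp^j$ whenever $w>200$, $p\nmid w$ and $j\in\{0,1\}$. For odd $y$ put
$$
M_y=8awp^j-pby^2\equiv p+2\pmod8.
$$
Call $y$ \emph{admissible} if $j=0$, or if $j=1$ and $8aw-y^2$ is a nonzero square modulo $p$. This condition has period $2p$ and does not involve $b$. If $y$ is admissible and $M_y>0$, then $M_y$ is eligible for $[1,1,p]$. By Corollary \ref{three} there is $T=p^{O(1)}$ such that it suffices to find such a $y$ for which the squarefree part of $M_y$ exceeds $T$.

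We first find a small admissible $y$. For $j=0$ take $y=1$. For $j=1$ let $\phi(z)$ be the Legendre symbol of $8aw-(2z-1)^2$ modulo $p$. By Weil's bound \cite[Chapter II]{Sc}, $|\sum_{z\bmod p}\phi(z)e^{2\pi ihz/p}|\le2\sqrt p$ for all $h$. So Parseval's identity gives
$$
\Bigl|\sum_{1\le z,z'\le K}\phi(z+z')\Bigr|\le2K\sqrt p\qquad(K\le p).
$$
At most $2K$ terms vanish, so for $K=\lfloor2\sqrt p\rfloor+3$ some term equals $1$. This gives an admissible $y$ with $0<y\le10\sqrt p$. In both cases $M_y>0$, because $w>200$.

Put $V=(Tp^3)^4$. For $w\le V$ we use this $y$. The map $b\mapsto M_y$ is injective with values in $[1,8aVp]$. At most $2\sqrt{8aVpT}$ integers in this range have squarefree part at most $T$. So all the pairs $(w,j)$ with $w\le V$ together exclude at most $a^{1/2}p^{O(1)}$ values of $b$. If $A_1$ is large, some candidate survives, and we fix it.

For $w>V$ there are $\gg\sqrt w/p$ admissible $y$ with $0<y<\sqrt{w/2}$, and all have $M_y>0$. By \eqref{binary}, the number of them for which $M_y$ has squarefree part at most $T$ is at most
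$$
6T\tau(8abwp^{j+1})\ll_{A_2}Tpw^{1/4}<\sqrt w/p^2.
$$
For large $p$ this leaves a suitable $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $z$ be large, and choose a prime $a$ between $(2z)^{A_1}$ and $2(2z)^{A_1}$. Lemma \ref{few} applies, with $A_2=2A_1$, to every prime $p\equiv3\pmod4$ in $(z,2z]$. Let $Y=z^{O(1)}$ exceed both $a$ and the bound in part (2) of that lemma.

Let $m$ be $8$ times the product of the odd primes up to $Y$. Choose a class $q_0$ modulo $m$ such that $q_0\equiv-1\pmod{m/a}$, $q_0\not\equiv1\pmod a$, and $-q_0$ is a nonresidue modulo $a$. If $q\equiv q_0\pmod m$ is prime, then by quadratic reciprocity $a$ is the only prime up to $Y$ which is a nonresidue modulo $q$. Also $(q-1)/2$ has no prime factor up to $Y$.

We next arrange that some $p$ has order $(q-1)/2$, by the method of Gupta and Murty \cite{GM}. Put $x=\exp(Y^2)$, so that $m=x^{o(1)}$. For $d\le x^{1/10}$ coprime to $m$, it follows from \eqref{psi} that the number of primes $q\le x$ with $q\equiv q_0\pmod m$ and $d\mid q-1$ is
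$$
\frac{\operatorname{li}(x)}{\varphi(m)\varphi(d)}+O(x^{7/8}\log^2x).
$$
By the fundamental lemma of the sieve \cite[Chapter 6]{IK} there is an absolute $\delta>0$ such that, for $\gg x/(m\log^2x)=x^{1-o(1)}$ primes $q\le x$ in the class $q_0$, the integer $(q-1)/2$ has no prime factor below $x^\delta$.

Put $h=\lceil2/\delta\rceil$, and fix $h^2$ primes congruent to $3$ modulo $4$ in $(z,2z]$. They are squares modulo each such $q$. Suppose that none has order $(q-1)/2$. As $(q-1)/2$ has at most $h$ prime factors, some $h$ of these primes, say $p_1,\dots,p_h$, lie in a subgroup of order at most $x^{1-\delta}$. By the pigeonhole principle, $q$ divides the numerator of $p_1^{e_1}\cdots p_h^{e_h}-1$ for some nonzero integer vector with $|e_i|\le E=x^{(1-\delta)/h}$. The number of such $q$ is $\ll E^{h+1}\log z\le x^{1-\delta/2}\log z$. Hence there are a prime $q\equiv q_0\pmod m$ in $(\sqrt x,x]$ and a prime $p\equiv3\pmod4$ in $(z,2z]$ of order $(q-1)/2$ modulo $q$.

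Take $f$ from Lemma \ref{few}, and put $I=\lfloor q/500\rfloor$. Since $200I<(q-1)/2$, there is a nonresidue $\gamma$ modulo $q$ which is not congruent to any $awp^j$ with $1\le w\le200$ and $0\le j<I$. Let
$$
S=\{n\in\N:n+\sigma/8\equiv\gamma\pmod q\}.
$$
The order of $p$ is odd, so $ap^{2j}\equiv\gamma\pmod q$ for infinitely many $j$. Thus $f$ has a truant $s$. Write $s+\sigma/8=tp^j$ with $p\nmid t$. Then $t\le Y$ and $t$ is a nonresidue, so $a\mid t$. Hence $t=aw$ with $w\le200$, which forces $j\ge I$. Therefore $s\ge ap^I-3a\ge p^I$. Finally $\log\log q\le2\log Y\ll\log p$, and so $s\ge(\log q)^{cq}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{lam}]
By \cite[Theorem 1]{EPS} there is a sequence of integers $a\to\infty$ with $\lambda(a)=a^{o(1)}$. Since $2^{v_2(a)}\le4\lambda(a)$, we may take $a$ odd. Every prime factor of $a$ is at most $\lambda(a)+1$, and $\lambda(a)\to\infty$.

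By Linnik's theorem there is a prime $\ell\equiv1\pmod{2\lambda(a)}$ with $\ell=a^{o(1)}$. Put $q=a\ell$. Then $\ell\nmid a$ and $\lambda(q)=\ell-1$. By Linnik's theorem again, for a large absolute $A_2$ there is a prime $p\equiv3\pmod4$ in $[a^{1/A_2},a^{1/A_1}]$ which is a primitive root modulo $\ell$. For large $a$ it does not divide $a$.

Take $f$ from Lemma \ref{few}, and put $I=\lfloor\ell/500\rfloor$. Choose a nonzero square $\gamma$ modulo $\ell$ which is not congruent to any $wp^j$ with $1\le w\le200$ and $0\le j<I$. Let
$$
S=\{n\in\N:n+\sigma/8\equiv a\gamma\pmod q\}.
$$
As before $f$ has a truant $s$, and $s+\sigma/8=awp^j$ with $w\le200$ and $j\ge I$. So $s\ge p^I\ge q^{c\lambda(q)}$.
\end{proof}

We finish with the example from the introduction.

\begin{proof}[Proof of Proposition \ref{example}]
Here $Q=x_1^2+2x_2^2+5(x_3^2+2x_4^2)$ and $\sigma=18$. Since $-2$ is a nonresidue modulo $5$, an integer $N$ is attained if and only if $5N$ is. So consider $N\equiv2\pmod8$ with $5\nmid N$. Clearly $N=2$ is missed. Otherwise $N-10=8n+8$ with $n\ge0$ and $5\nmid n+1$. It is shown unconditionally in \cite[\S3]{Ka} that $[1,2,5]$ represents every such $n$, so $N$ is attained with $x_4=1$. Thus the missed integers congruent to $2$ modulo $8$ are the numbers $2\cdot5^j$. This is the first assertion.

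Put $e_j=(5^j-9)/4$. Then $e_j\equiv-1\pmod{2^k}$ if and only if $5^{j-1}\equiv1\pmod{2^{k+2}}$, that is, $j\equiv1\pmod{2^k}$. This proves (1).

For (2), given a Turing machine, let $S$ be $\N$ with those $e_j$ removed for which the machine has not halted within $j$ steps. Membership in $S$ is decidable, and $S$ has density one. The sum $[1,2,5,10]$ represents $S_0$ if and only if the machine never halts. An algorithm for $S_0$ would therefore solve the halting problem.
\end{proof}

\begin{remark}
In the first assertion of Theorem \ref{general}, four cannot be replaced by three. Let $U$ be the set of positive integers represented by $[1,2,5,10]$, and let $S=U\cup\{e_j\}$. Then $e_j\in S_0$, and $U$ meets every residue class. So it is enough to see that the truants of sums with at most three terms stay bounded as $j\to\infty$.

By \eqref{escalate} we need only consider $b_1=1$, $b_2\le2$ and $b_3\le11$. If such a sum represents $U$, then it is ternary and every $8n+\sigma$ is eligible, since otherwise it would omit an arithmetic progression. If it also omits $e_j$, then $2\cdot5^j+\sigma-18=tm^2$ with $t$ bounded, by Corollary \ref{three}. As $\sigma\ne18$, Siegel's theorem on integral points leaves only finitely many $j$.
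\end{remark}

\end{document}
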